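\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Sph}{\mathbb S}
\newcommand{\N}{\mathcal N}
\newcommand{\LL}{\mathcal L}
\newcommand{\HH}{\mathcal H}
\newcommand{\ve}{\varepsilon}
\newcommand{\loc}{\mathrm{loc}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\curl}{curl}

\begin{document}

\title{Large forward self-similar solutions of nematic liquid crystal flows in 3D}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For any scale-invariant initial data with $u_0,\nabla d_0\in L^{3,\infty}(\R^3)$, we construct a forward self-similar weak solution of the simplified Ericksen-Leslie system whose profile is smooth off a compact set of finite one-dimensional Hausdorff measure. The director may take values in any closed manifold, and the size, range and homotopy class of the data are unrestricted. Across the singular set, the elastic force is expressed through the tension field. The profile is smooth everywhere if $d_0$ lies in a closed hemisphere, or if the target carries no harmonic $2$-sphere. The proof combines a Pohozaev type estimate of the relative energy with the fact that energy concentrating on a one-dimensional set exerts no force on a viscous fluid.
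\end{abstract}

\section{Introduction}

Let $\N\subset\R^L$ be a closed smooth submanifold with second fundamental form $A$. We study the Cauchy problem for the simplified Ericksen-Leslie system
\begin{equation}\label{EL}
\begin{cases}
u_t+u\cdot\nabla u-\Delta u+\nabla p=-\nabla\cdot(\nabla d\odot\nabla d),\\
\nabla\cdot u=0,\\
d_t+u\cdot\nabla d=\Delta d+A(d)(\nabla d,\nabla d)
\end{cases}
\quad\text{in }\R^3\times(0,\infty).
\end{equation}
Here $u$ is the velocity, $p$ is the pressure, $d$ is the $\N$-valued director, and $(\nabla d\odot\nabla d)_{ij}=\langle\partial_id,\partial_jd\rangle$. For $\N=\Sph^2$ we have $A(d)(\nabla d,\nabla d)=|\nabla d|^2d$, and \eqref{EL} is Lin's model \cite{Lin89} of a uniaxial nematic. Other choices of $\N$ describe unoriented and biaxial nematics.

The scaling $(u,d)\mapsto(\lambda u(\lambda x,\lambda^2t),d(\lambda x,\lambda^2t))$ preserves \eqref{EL}. A solution fixed by this scaling is called forward self-similar, and has the form
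\begin{equation}\label{ss}
u(x,t)=\frac1{\sqrt t}\,U\Big(\frac x{\sqrt t}\Big),\qquad d(x,t)=D\Big(\frac x{\sqrt t}\Big).
\end{equation}
It describes the relaxation of a point defect together with the accompanying flow. Large solutions of this kind are known for each of the two equations that make up \eqref{EL}.
\begin{enumerate}
\item[(1)] For the Navier-Stokes equations, Jia and \v Sver\'ak \cite{JS} constructed them for all $(-1)$-homogeneous data that are locally H\"older continuous off the origin. Korobkov and Tsai \cite{KT} gave a construction on expanding domains, and Bradshaw and Tsai \cite{BT} treated data in $L^{3,\infty}$.
\item[(2)] For the heat flow of harmonic maps, Germain and Rupflin \cite{GR} studied the equivariant case. Deruelle and Lamm \cite{DL} obtained partially regular solutions for null-homotopic Lipschitz data when $\N$ is a hypersurface. Smooth solutions were found by Geng, Wang and Yu \cite{GWY} for small data, and by Li \cite{Li} for smooth data in a closed hemisphere in dimensions three to six.
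\end{enumerate}
For the coupled system, small self-similar solutions follow from Wang's well-posedness theorem in $BMO^{-1}\times BMO$ \cite{W}. We know of no earlier construction for general large homogeneous data, even in a hemisphere. In the finite energy class, global weak solutions in dimension three were obtained by Lin and Wang \cite{LW16} for directors in a hemisphere, and by Kortum and Wang \cite{KW} in an axisymmetric setting; see \cite{LW14} for a survey.

The aim of this paper is to prove the analogue of the Jia-\v Sver\'ak theorem for \eqref{EL}. We assume that
\begin{equation}\label{data}
\begin{gathered}
u_0(\lambda x)=\lambda^{-1}u_0(x),\qquad d_0(\lambda x)=d_0(x)\in\N\qquad(\lambda>0),\\
\nabla\cdot u_0=0,\qquad u_0,\ \nabla d_0\in L^{3,\infty}(\R^3).
\end{gathered}
\end{equation}
The last condition says that $u_0|_{\Sph^2}\in L^3$ and $d_0|_{\Sph^2}\in W^{1,3}$. We write $U_0=e^\Delta u_0$ and $D_0=e^\Delta d_0$.

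For $h\in\R^L$, let $(\nabla d)^Th$ be the vector with components $\langle h,\partial_id\rangle$. Smooth maps into $\N$ satisfy
\begin{equation}\label{force}
\nabla\cdot(\nabla d\odot\nabla d)=(\nabla d)^T\big(\Delta d+A(d)(\nabla d,\nabla d)\big)+\tfrac12\nabla|\nabla d|^2 .
\end{equation}
Set $\LL=-\Delta-\frac12-\frac12x\cdot\nabla$, and absorb the last term of \eqref{force} into the pressure. The profile in \eqref{ss} then has to solve
\begin{equation}\label{profile}
\begin{cases}
\LL U+U\cdot\nabla U+\nabla P=-(\nabla D)^Th,\qquad\nabla\cdot U=0,\\
\Delta D+A(D)(\nabla D,\nabla D)=h:=(U-\frac x2)\cdot\nabla D
\end{cases}
\quad\text{in }\R^3.
\end{equation}

\begin{definition}\label{def}
A pair $(U,D)\in H^1_\loc(\R^3,\R^3)\times H^1_\loc(\R^3,\N)$ is a weak solution of \eqref{profile} if $\nabla\cdot U=0$, $h=(U-\frac x2)\cdot\nabla D\in L^2_\loc$, and
\begin{align*}
&\int\nabla U:\nabla\varphi+\big\langle U\cdot\nabla U-\tfrac12U-\tfrac12x\cdot\nabla U+(\nabla D)^Th,\ \varphi\big\rangle=0,\\
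&\int\nabla D:\nabla\psi+\big\langle h-A(D)(\nabla D,\nabla D),\ \psi\big\rangle=0
\end{align*}
for all divergence-free $\varphi\in C_c^\infty(\R^3,\R^3)$ and all $\psi\in C_c^\infty(\R^3,\R^L)$.
\end{definition}

Our main theorem gives existence and partial regularity for all such data.

\begin{theorem}\label{thm1}
Let $(u_0,d_0)$ satisfy \eqref{data}. Then there are a weak solution $(U,D)$ of \eqref{profile} and a compact set $\Sigma\subset\R^3$ such that
\[
U-U_0,\ D-D_0\in H^1(\R^3),\qquad \HH^1(\Sigma)<\infty,\qquad (U,D)\in C^\infty(\R^3\setminus\Sigma).
\]
In particular, \eqref{ss} solves \eqref{EL} classically in $\{(x,t):t>0,\ x\notin\sqrt t\,\Sigma\}$, and it attains the initial data in the sense that
\begin{equation}\label{rate}
\|u(t)-e^{t\Delta}u_0\|_{L^2}+\|\nabla(d(t)-e^{t\Delta}d_0)\|_{L^2}+t^{-\frac12}\|d(t)-e^{t\Delta}d_0\|_{L^2}\le Ct^{\frac14}.
\end{equation}
\end{theorem}

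Singularities cannot be avoided: $\Sigma\neq\emptyset$ whenever $d_0|_{\Sph^2}$ is not null-homotopic (Remark \ref{rem-top}). We emphasize that across $\Sigma$ the elastic force is understood as in Definition \ref{def}. We do not prove that the identity \eqref{force} persists across $\Sigma$ when $\HH^1(\Sigma)>0$ (Remark \ref{rem-stress}).

The proof uses a Ginzburg-Landau approximation of \eqref{profile}, and there are two difficulties. First, the a priori bounds of \cite{JS,DL} come from local energy inequalities. For \eqref{EL} these contain the flux $|u||\nabla d|^2$, which the energy does not control. We avoid localization by subtracting a background map $D_*$ and using the Pohozaev multiplier $x\cdot\nabla(D-D_*)$. The cubic coupling terms then cancel, and the penalty term is controlled because $x\cdot\nabla D_*$ is tangent to $\N$.

Second, the energy of the approximate directors may concentrate. In dimension two, Kortum \cite{K} and Du, Huang and Wang \cite{DHW} showed that concentration at points leaves no trace in the momentum equation. As in \cite{LW16,DHW}, we regard the director equation as a Ginzburg-Landau equation with right side in $L^2$, and control the concentration by its Pohozaev identity. Here the concentration set is one-dimensional, and we show that it carries no force because $\nabla U\in L^2_\loc$. This is a form of the classical Stokes paradox.

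The same construction yields classical solutions when bubbling is impossible.

\begin{theorem}\label{thm2}
In Theorem \ref{thm1} one can take $\Sigma=\emptyset$ in each of the following cases:
\begin{enumerate}
\item[(a)] $\N=\Sph^{L-1}$ and $d_0$ takes values in the closed hemisphere $\{y_L\ge0\}$;
\item[(b)] every smooth harmonic map from $\Sph^2$ to $\N$ is constant.
\end{enumerate}
In these cases \eqref{EL} has a self-similar solution that is smooth in $\R^3\times(0,\infty)$ and satisfies \eqref{rate}.
\end{theorem}

\section{Estimates on Ginzburg-Landau equations with drift}

We use the penalization of Chen and Struwe \cite{CS}. Choose $a>0$ so that the nearest point projection onto $\N$ is smooth on $\{\dist(\cdot,\N)<3a\}$. Let $F(y)=\chi(\dist^2(y,\N))$, where $\chi$ is smooth and nondecreasing, $\chi(s)=s$ for $s\le a^2$, and $\chi$ is constant for $s\ge4a^2$.

Let $\Pi$ and $Q$ be smooth and compactly supported on $\R^L$, such that for $\dist(y,\N)\le2a$ the point $\Pi(y)$ is the nearest point of $\N$ and $Q(y)$ is the orthogonal projection onto $(T_{\Pi(y)}\N)^\perp$. We take $Q$ symmetric everywhere. Then
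\begin{equation}\label{F}
\nabla F=Q\nabla F,\qquad|\nabla F|^2\le CF,\qquad\nabla^2F\ge-C(|\nabla F|+F)\,I .
\end{equation}
The last inequality holds near $\N$ because $\nabla^2F\ge0$ on $\N$ and $|\nabla F|=2\dist(\cdot,\N)$ near $\N$. Away from $\N$ it holds because $F$ has a positive lower bound. We fix $M$ with $\{\dist(\cdot,\N)\le2a\}\subset\{|y|<M\}$.

This section concerns smooth solutions, on open subsets of $\R^3$, of
\begin{equation}\label{GL}
\Delta D-f=h,\qquad f=\ve^{-2}\nabla F(D),\qquad h=b\cdot\nabla D,
\end{equation}
where $\ve>0$ and $b$ is a smooth vector field. The energy density $e=\frac12|\nabla D|^2+\ve^{-2}F(D)$ satisfies
\begin{equation}\label{stress}
\nabla\cdot(\nabla D\odot\nabla D-eI)=(\nabla D)^Th .
\end{equation}
The map $D(x_0+\lambda x)$ solves \eqref{GL} with parameter $\ve/\lambda$. This rescaling multiplies the norms $\|h\|_{L^2}$ and $\|b\|_{L^6}$ on corresponding sets by $\lambda^{1/2}$.

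We begin with an almost monotonicity formula of the type used in \cite{LW16}.

\begin{lemma}\label{mono}
Let $\Theta(r)=r^{-1}\int_{B_r}e$. Then
\begin{equation}\label{poho}
\Theta'(r)=\frac1r\int_{\partial B_r}|\partial_rD|^2+\frac2{r^2}\int_{B_r}\frac{F(D)}{\ve^2}-\frac1{r^2}\int_{B_r}\langle h,x\cdot\nabla D\rangle .
\end{equation}
Consequently $\Theta(s)^{1/2}\le\Theta(r)^{1/2}+\sqrt{2r}\,\|h\|_{L^2(B_r)}$ for $0<s<r$.
\end{lemma}

\begin{proof}
Multiplying \eqref{stress} by $x$ and integrating over $B_r$ gives \eqref{poho}. Hence for $s<r$ we have $\Theta'(s)\ge-\|h\|_{L^2(B_r)}(2\Theta(s)/s)^{1/2}$, and we integrate this inequality.
\end{proof}

The next lemma adapts the small energy estimates of \cite{S,CS} to a drift in $L^6$.

\begin{lemma}\label{epsreg}
There are $\eta_0,C>0$, depending only on $\N$, with the following property. Let $D$ solve \eqref{GL} on $\overline B_r$. Suppose that $r^{1/2}\|b\|_{L^6(B_r)}\le1$ and $\int_{B_s(y)}e\le\eta_0s$ for all $B_s(y)\subset B_r$. Then
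\[
r^2\sup_{B_{r/2}}e+r\int_{B_{r/4}}\big(|\nabla^2D|^2+|f|^2\big)\le C .
\]
\end{lemma}

\begin{proof}
We may take $r=1$. From \eqref{GL} we compute
\[
\Delta e=|\nabla^2D|^2+|f|^2-|h|^2+\nabla\cdot\big((\nabla D)^Th\big)+2\ve^{-2}\sum_i\nabla^2F(D)(\partial_iD,\partial_iD).
\]
By \eqref{F}, the last term is at least $-C(|f|+e)e$. Thus
\begin{equation}\label{bochner}
\Delta e\ge|\nabla^2D|^2+\tfrac12|f|^2-|h|^2-Ce^2+\nabla\cdot\big((\nabla D)^Th\big).
\end{equation}
Let $(1-|x|)^2e(x)$ attain its maximum over $\overline B_1$ at $y$, and suppose that the maximum exceeds $4$. Then $\lambda=e(y)^{-1/2}<\frac12(1-|y|)$. Rescaling $B_\lambda(y)$ to $B_1$, we obtain a solution with
\[
e(0)=1,\qquad e\le4\ \text{ in }B_1,\qquad\int_{B_1}e\le\eta_0,\qquad\|h\|_{L^6(B_1)}\le C.
\]
By \eqref{bochner}, it satisfies $\Delta e\ge g_0+\nabla\cdot g_1$ with $\|g_0\|_{L^3(B_1)}+\|g_1\|_{L^6(B_1)}\le C$. The local maximum principle \cite[Theorem 8.17]{GT} gives, for $0<s<1$,
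\[
1\le Cs^{-3/2}\|e\|_{L^2(B_s)}+Cs^{1/2}\le Cs^{-3/2}\eta_0^{1/2}+Cs^{1/2}.
\]
This is false if first $s$ and then $\eta_0$ are chosen small. So the original solution has $e\le16$ in $B_{1/2}$. Testing \eqref{bochner} with a cutoff function gives the integral bound.
\end{proof}

We call a sequence $(D_j,b_j,\ve_j)$ of smooth solutions of \eqref{GL} \emph{admissible} if their domains exhaust $\R^3$, $|D_j|\le M$, and on every ball $e_j$, $h_j$, $b_j$ are bounded in $L^1$, $L^2$, $L^6$ respectively. We always pass to a subsequence such that, locally,
\[
D_j\rightharpoonup D\text{ in }H^1,\quad h_j\rightharpoonup h\text{ in }L^2,\quad b_j\rightharpoonup b\text{ in }L^6,\quad e_j\,dx\rightharpoonup\mu\text{ as Radon measures}.
\]
Put $\theta_0=\eta_0/8$.

\begin{lemma}\label{compact}
Every admissible sequence has the following properties.
\begin{enumerate}
\item[(i)] If $0<s<r$ and $\Lambda\ge\limsup_j\|h_j\|_{L^2(B_r(x))}$, then
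\begin{equation}\label{mumono}
\big(s^{-1}\mu(B_s(x))\big)^{1/2}\le\big(r^{-1}\mu(B_r(x))\big)^{1/2}+\Lambda\sqrt{2r}.
\end{equation}
The density $\theta(x)=\lim_{r\to0}r^{-1}\mu(B_r(x))$ exists and is locally bounded. The concentration set $\Sigma=\{\theta>0\}$ equals $\{\theta\ge\theta_0\}$, is closed, and has locally finite $\HH^1$ measure.
\item[(ii)] Locally in $\R^3\setminus\Sigma$, the sequences $e_j$, $D_j$, $f_j$ are bounded in $L^\infty$, $H^2$, $L^2$ respectively, and $D_j\to D$ uniformly and in $H^1$.
\item[(iii)] If $\ve_j\to0$, then $D$ takes values in $\N$, $\mu=\frac12|\nabla D|^2dx$ on $\R^3\setminus\Sigma$, and
\begin{equation}\label{limD}
\Delta D+A(D)(\nabla D,\nabla D)=h=b\cdot\nabla D\quad\text{weakly in }\R^3 .
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
Apply Lemma \ref{mono} with radii $s<r'<r$, let $j\to\infty$, and then let $r'\to r$. This proves \eqref{mumono}, which implies that $\theta$ exists and is locally bounded.

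Suppose $\theta(x)<\theta_0$. For a small $r$ and all large $j$ we have
\[
\int_{B_{2r}(x)}e_j<\frac{\eta_0r}4,\qquad\sqrt{2r}\,\|h_j\|_{L^2(B_{2r}(x))}<\frac{\sqrt{\eta_0}}2,\qquad r^{1/2}\|b_j\|_{L^6(B_r(x))}\le1 .
\]
By Lemma \ref{mono}, centered at the points of $B_r(x)$, the hypotheses of Lemma \ref{epsreg} hold on $B_r(x)$. Hence the bounds in (ii) hold near $x$, and $\theta=0$ near $x$. This proves (ii), and shows that $\Sigma=\{\theta\ge\theta_0\}$ is closed. The Vitali covering lemma gives $\HH^1(\Sigma\cap K)\le C\theta_0^{-1}\mu(K)$ for compact $K$.

Now let $\ve_j\to0$. Then $F(D_j)\to0$ in $L^1_\loc$, so $D\in\N$ a.e. On a compact subset of $\R^3\setminus\Sigma$, the maps $D_j$ are uniformly close to $\N$, and therefore $\ve_j^{-2}F(D_j)=\frac14\ve_j^2|f_j|^2\to0$ in $L^1$. This identifies $\mu$ off $\Sigma$.

By (ii), $h=b\cdot\nabla D$ a.e., so $h$ is tangent to $\N$ at $D$. Since $f_j=Q(D_j)f_j$, the weak limit $\Delta D-h$ of $f_j$ is normal to $\N$ off $\Sigma$. Thus \eqref{limD} holds in $\R^3\setminus\Sigma$.

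A compact subset of $\R^3$ of finite $\HH^1$ measure has zero $2$-capacity \cite[Section 4.7]{EG}. Given a test function $\psi$, we can therefore find $\zeta_i\in C_c^\infty(\R^3,[0,1])$, equal to $1$ near $\Sigma\cap\operatorname{supp}\psi$, with $\zeta_i\to0$ a.e. and $\nabla\zeta_i\to0$ in $L^2$. Testing with $(1-\zeta_i)\psi$ and using dominated convergence gives \eqref{limD} in $\R^3$.
\end{proof}

\section{Construction of approximate profiles}

Let $(u_0,d_0)$ satisfy \eqref{data}. By scale invariance,
\begin{equation}\label{caloric}
\LL U_0=0,\qquad-\tfrac12x\cdot\nabla D_0=\Delta D_0 .
\end{equation}
Since $L^{3,\infty}\subset L^2+L^4$, the fields $U_0$, $\nabla D_0$ and all their derivatives belong to $L^4$ and tend to zero at infinity. Since $d_0$ is continuous on $\Sph^2$, also $D_0-d_0\to0$ at infinity.

We first build a background pair that is small wherever it multiplies a quadratic term. For the velocity this device is due to Bradshaw and Tsai \cite{BT}. The background director is allowed to be singular at the origin, and this is why no topological assumption is needed.

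\begin{lemma}\label{back}
For each $\delta\in(0,1)$ there are $\rho\ge1$, a smooth divergence-free field $U_*$, and a map $D_*\in C^\infty(\R^3\setminus\{0\},\N)$ that is $0$-homogeneous in $B_\rho$, such that with
\[
X=-\tfrac12x\cdot\nabla D_*,\qquad E=X-\Delta D_*
\]
the following hold:
\begin{enumerate}
\item[(i)] $U_*=0$ and $X=0$ in $B_\rho$;
\item[(ii)] $|U_*|+|X|+|\nabla X|+|\nabla D_*|\le\delta$ outside $B_\rho$, and $|E|\le\delta$ outside $B_{3\rho}$;
\item[(iii)] $U_*,X,\nabla D_*\in L^4(\R^3\setminus B_\rho)$ and $E\in L^2(\R^3\setminus B_\rho)$;
\item[(iv)] $U_*-U_0\in C_c^\infty(\R^3)$ and $D_*-D_0\in H^1(\R^3)$.
\end{enumerate}
In case (a) of Theorem \ref{thm2}, $D_*$ takes values in $\{y_L\ge0\}$.
\end{lemma}

\begin{proof}
The field $\Psi(x)=\int_0^1sU_0(sx)\times x\,ds$ satisfies $\curl\Psi=U_0$ and $|\Psi(x)|=o(|x|)$ at infinity. Take a smooth $\zeta$ with $\zeta=0$ in $B_1$ and $\zeta=1$ outside $B_2$, and set $U_*=\curl(\zeta(x/\rho)\Psi)$. Then $\|U_*\|_{L^\infty}\to0$ as $\rho\to\infty$, and the other claims about $U_*$ are immediate.

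Let $\phi$ be smooth and nondecreasing, with $\phi=2$ on $[0,1]$ and $\phi(s)=s$ for $s\ge3$. Set
\[
\Phi(x)=\rho\,\phi\Big(\frac{|x|}\rho\Big)\frac x{|x|},\qquad D_*=\Pi\circ D_0\circ\Phi .
\]
We have $|\Phi|\ge2\rho$, and $|\nabla\Phi|\le C$ outside $B_\rho$. For large $\rho$ the map $D_*$ takes values in $\N$, and in the hemisphere in case (a). By \eqref{caloric},
\[
X=\frac{s\phi'(s)}{\phi(s)}\Big|_{s=|x|/\rho}\ \big(d\Pi(D_0)\Delta D_0\big)\circ\Phi,
\]
while $E=-\sum_i\nabla^2\Pi(D_0)(\partial_iD_0,\partial_iD_0)$ outside $B_{3\rho}$. Hence (i)--(iii) hold for large $\rho$.

For (iv) it suffices to show that $\Pi(D_0)-D_0\in H^1$. The function $z(t)=\Pi(e^{t\Delta}d_0)-e^{t\Delta}d_0$ is bounded and tends to zero a.e. as $t\to0$. Moreover,
\[
\|(\partial_t-\Delta)z(t)\|_{L^2}\le C\|\nabla e^{t\Delta}d_0\|_{L^4}^2=Ct^{-1/4}.
\]
Duhamel's formula gives $\|z(1)\|_{H^1}\le C\int_0^1(1-t)^{-1/2}t^{-1/4}dt<\infty$.
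\end{proof}

For $R>3\rho$, $\ve>0$ and $\sigma\in[0,1]$, we write $U=U_*+V$, $D=D_*+W$, $f=\ve^{-2}\nabla F(D)$, and consider
\begin{equation}\label{app}
\begin{cases}
\LL V+\nabla P=-\sigma\big(U\cdot\nabla U+\LL U_*+(\nabla D)^Th\big),\quad\nabla\cdot V=0&\text{in }B_R,\\
\Delta D-\sigma f=h:=(\sigma U-\frac x2)\cdot\nabla D&\text{in }B_R,\\
V=0,\quad D=D_*&\text{on }\partial B_R .
\end{cases}
\end{equation}
For $\sigma=1$ this is the Ginzburg-Landau approximation of \eqref{profile}. Without the fluid, the same penalized equation was used on the whole space in \cite{DL}. The following estimate is the main step of the construction.

\begin{lemma}\label{apriori}
There is $\delta=\delta(\N)>0$ such that, with the background of Lemma \ref{back}, every solution $(V,D)\in C^\infty(\overline B_R)$ of \eqref{app} satisfies $|D|\le M$ and
\begin{equation}\label{main}
\|V\|_{H^1(B_R)}^2+\|W\|_{H^1(B_R)}^2+\|h-X\|_{L^2(B_R)}^2+\frac\sigma{\ve^2}\int_{B_R}F(D)\le K,
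\end{equation}
where $K$ does not depend on $R$, $\ve$ or $\sigma$.
\end{lemma}

\begin{proof}
Integrals are over $B_R$, and $\|\cdot\|$ is the norm of $L^2(B_R)$. Constants $C$ depend only on $\N$, while $C_*$ may also depend on the background pair.

If $\xi\in\R^L$ is a unit vector, then $f=0$ on $\{\langle D,\xi\rangle>M\}$. The maximum principle gives $\langle D,\xi\rangle\le M$. Thus $|D|\le M$ and $|W|\le2M$.

Put $k=h-X$. Off the origin we have
\begin{equation}\label{keq}
k=\sigma U\cdot\nabla D-\tfrac12x\cdot\nabla W,\qquad\Delta W-\sigma f=k+E .
\end{equation}
We will estimate
\[
\mathcal D=\|V\|^2+\|\nabla V\|^2+\|\nabla W\|^2+\|k\|^2+\frac\sigma{\ve^2}\int F(D).
\]

\smallskip\noindent\emph{Step 1: the $L^2$ norm of $W$.}
Multiply the first equation of \eqref{keq} by $W$. Since $\nabla\cdot(\sigma U-\frac x2)=-\frac32$, we get
\[
\tfrac34\|W\|^2=\int\langle k,W\rangle-\sigma\int\langle U\cdot\nabla D_*,W\rangle .
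\]
In $B_\rho$ we have $U=V$, $|W|\le2M$ and $\nabla D_*\in L^2$, so this part of the last integral is bounded by $C_*\|V\|$. The remaining part is bounded by $(\delta\|V\|+C_*)\|W\|$. By Young's inequality,
\begin{equation}\label{WL2}
\|W\|^2\le C\mathcal D+C_* .
\end{equation}

\smallskip\noindent\emph{Step 2: the Pohozaev identity.}
Near the origin $|\nabla W|=O(|x|^{-1})$ and $|\nabla^2W|=O(|x|^{-2})$, so the origin contributes no boundary term below. Since $W=0$ and $F(D)=0$ on $\partial B_R$,
\begin{align*}
\int\langle\Delta W,x\cdot\nabla W\rangle&=\frac12\|\nabla W\|^2+\frac R2\int_{\partial B_R}|\partial_rW|^2,\\
\int\langle f,x\cdot\nabla W\rangle&=-\frac3{\ve^2}\int F(D)+2\int\langle f,X\rangle .
\end{align*}
Multiply the second equation of \eqref{keq} by $-\frac12x\cdot\nabla W=k-\sigma U\cdot\nabla D$. Dropping the boundary term, which has a favorable sign, we obtain
\begin{equation}\label{dir}
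\|k\|^2+\frac14\|\nabla W\|^2+\frac{3\sigma}{2\ve^2}\int F(D)\le\sigma\int\langle k,U\cdot\nabla D\rangle+I_1+I_2,
\end{equation}
where $I_1=\sigma\int\langle f,X\rangle$ and $I_2=\frac12\int\langle E,x\cdot\nabla W\rangle$.

Testing the first equation of \eqref{app} with $V$ gives
\begin{equation}\label{vel}
\|\nabla V\|^2+\frac14\|V\|^2=-\sigma\int\langle k+X,V\cdot\nabla D\rangle+I_3,
\end{equation}
where $I_3=\sigma\int\langle U\cdot\nabla V,U_*\rangle-\sigma\int\langle\LL U_*,V\rangle$. When \eqref{dir} and \eqref{vel} are added, the cubic term $\langle k,V\cdot\nabla D\rangle$ cancels. Therefore
\begin{equation}\label{sum}
\tfrac14\mathcal D\le I_1+I_2+I_3+I_4,\qquad I_4=\sigma\int\langle k,U_*\cdot\nabla D\rangle-\sigma\int\langle X,V\cdot\nabla D\rangle .
\end{equation}

\smallskip\noindent\emph{Step 3: the penalty term.}
As $X$ is tangent to $\N$ at $D_*$, the field $Y=Q(D)X$ equals $(Q(D)-Q(D_*))X$. It vanishes in $B_\rho$ and on $\partial B_R$, and Lemma \ref{back}(ii) gives
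\[
|Y|\le C\delta|W|,\qquad|\nabla Y|\le C\delta(|W|+|\nabla W|).
\]
By \eqref{F}, $\langle f,X\rangle=\langle f,Y\rangle$. Substituting $\sigma f=\Delta W-k-E$, we find
\[
I_1=-\int\nabla W:\nabla Y-\int\langle k+E,Y\rangle\le C\delta\big(\|\nabla W\|^2+\|W\|^2+\|k\|^2\big)+C_*\|W\| .
\]

\smallskip\noindent\emph{Step 4: the remaining terms.}
In $B_{3\rho}$ we have $|x||E|\le C_*|x|^{-1}$, which is square integrable. Outside $B_{3\rho}$ we use
\[
\tfrac12x\cdot\nabla W=\sigma(U_*+V)\cdot(\nabla D_*+\nabla W)-k .
\]
Lemma \ref{back}(ii) and (iii) then give
\[
I_2\le\delta\|V\|\|\nabla W\|+C_*(\|\nabla W\|+\|V\|+\|k\|+1).
\]
The field $\LL U_*=\LL(U_*-U_0)$ is smooth and compactly supported. Using Lemma \ref{back} once more,
\begin{align*}
I_3&\le\delta\|V\|\|\nabla V\|+C_*(\|\nabla V\|+\|V\|),\\
I_4&\le\delta(\|k\|+\|V\|)\|\nabla W\|+C_*(\|k\|+\|V\|).
\end{align*}
Inserting these bounds and \eqref{WL2} into \eqref{sum} yields $\mathcal D\le C\delta\mathcal D+C_*(\mathcal D^{1/2}+1)$. We choose $\delta$ with $C\delta\le\frac12$. Then $\mathcal D\le C_*$, and \eqref{main} follows from \eqref{WL2}.
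\end{proof}

From now on this $\delta$ and the background pair are fixed.

\begin{lemma}\label{exist}
For $\sigma=1$, $R>3\rho$ and $\ve>0$, problem \eqref{app} has a solution $(V,D)\in C^\infty(\overline B_R)$. In case (a) of Theorem \ref{thm2}, it can be chosen with last component $D_L\ge0$.
\end{lemma}

\begin{proof}
Let $\mathcal X$ be the space of pairs $(V,D)\in W^{1,4}_0(B_R)\times W^{1,4}(B_R)$ with $\nabla\cdot V=0$. For $(V,D)\in\mathcal X$, define $U,h,f$ as in \eqref{app}, and let $T(V,D,\sigma)=(\tilde V,\tilde D)$ solve
\begin{align*}
\LL\tilde V+\nabla\tilde P&=-\sigma\big(U\cdot\nabla U+\LL U_*+(\nabla D)^Th\big),\qquad\nabla\cdot\tilde V=0,\\
-\Delta\tilde D-\tfrac12x\cdot\nabla\tilde D&=-\sigma(U\cdot\nabla D+f),
\end{align*}
with the boundary values of \eqref{app}. Both operators are coercive on $H^1_0$, and the right sides define bounded continuous maps into $L^2$. By the $H^2$ estimates for the Stokes and Laplace equations \cite{G,GT}, the map $T:\mathcal X\times[0,1]\to\mathcal X$ is continuous and compact. Moreover, $T(\cdot,\cdot,0)$ is constant.

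A fixed point of $T(\cdot,\cdot,\sigma)$ solves \eqref{app} and is smooth by elliptic regularity, so Lemma \ref{apriori} applies. For fixed $R$ and $\ve$ we obtain the following bounds in turn, uniformly in $\sigma$. First, $\Delta D=h+\sigma f$ is bounded in $L^2$, so $\nabla D$ is bounded in $L^6$. Next, $h$ is bounded in $L^3$, $(\nabla D)^Th$ in $L^2$, and $U\cdot\nabla U$ in $L^{3/2}$, so $V$ is bounded in $W^{2,3/2}\subset W^{1,3}$. Finally, $U\cdot\nabla U$ is bounded in $L^2$, and $V$ in $H^2$. Thus the fixed points are bounded in $\mathcal X$, and the Leray-Schauder theorem \cite[Theorem 11.6]{GT} provides one for $\sigma=1$.

In case (a), replace $f$ in the definition of $T$ by $\ve^{-2}\nabla F(D_1,\dots,D_{L-1},\max\{D_L,0\})$. Since $F$ is even in $y_L$, the last component of this vector vanishes where $D_L\le0$. At a fixed point, testing the equation for $D_L$ with $w=\min\{D_L,0\}\in H^1_0$ gives $\|\nabla w\|^2+\frac34\|w\|^2=0$. Hence every fixed point has $D_L\ge0$ and solves \eqref{app}, and the argument above applies unchanged.
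\end{proof}

\section{Convergence of approximate profiles}\label{sec4}

We now prove Theorem \ref{thm1}. Take $\ve_j\to0$, and let $(U_j,D_j)$ be given by Lemma \ref{exist} with $\ve=\ve_j$ and $R=1/\ve_j$. Extend $V_j$ and $W_j$ by zero. By \eqref{main}, a subsequence converges weakly in $H^1(\R^3)$ to some $(V,W)$. Set $U=U_*+V$ and $D=D_*+W$. Lemma \ref{back}(iv) gives $U-U_0,D-D_0\in H^1(\R^3)$, and \eqref{rate} follows by scaling.

With $b_j=U_j-\frac x2$, the sequence $D_j$ is admissible. Let $\mu$, $\theta$ and $\Sigma$ be as in Lemma \ref{compact}. Then $D$ is $\N$-valued, $h=(U-\frac x2)\cdot\nabla D\in L^2_\loc$, and the second equation of \eqref{profile} holds weakly.

We check that $\Sigma$ is bounded. By \eqref{main} and $|X|\le1$, inequality \eqref{mumono} holds with a single $\Lambda$ for all $x\in\R^3$ and $r\le1$. Fix $r_0\le1$ with $\Lambda\sqrt{2r_0}\le\frac12\sqrt{\theta_0}$. Then
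\[
\mu(B_{r_0}(x))\ge\tfrac14\theta_0r_0\qquad\text{for all }x\in\Sigma .
\]
On the other hand, \eqref{main} shows that $\mu$ is bounded by the sum of $|\nabla D_*|^2dx$ and a finite measure. Hence $\mu(B_1(x))\to0$ as $|x|\to\infty$. It follows that $\Sigma$ is compact and $\HH^1(\Sigma)<\infty$.

We turn to the momentum equation. The forces $(\nabla D_j)^Th_j$ are bounded in $L^1_\loc$, and by Lemma \ref{compact}(ii) they converge weakly to $(\nabla D)^Th$ off $\Sigma$. Along a subsequence,
\[
(\nabla D_j)^Th_j\,dx\rightharpoonup(\nabla D)^Th\,dx+\gamma,
\]
where $\gamma$ is a vector measure carried by $\Sigma$. Since $U_j\to U$ in $L^2_\loc$, we can pass to the limit in \eqref{app}. For every divergence-free $\varphi\in C_c^\infty$ we get
\begin{equation}\label{limU}
\int\nabla U:\nabla\varphi+\int\langle g,\varphi\rangle+\int\varphi\cdot d\gamma=0,
\end{equation}
where $g=U\cdot\nabla U-\frac12U-\frac12x\cdot\nabla U+(\nabla D)^Th\in L^1_\loc$.

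\medskip\noindent\emph{Claim: $\gamma=0$.}
\medskip

Let $S\subset\Sigma$ be compact and let $O$ be a small open neighborhood of $S$. As $\Sigma$ is Lebesgue null,
\[
|\gamma|(S)\le\liminf_j\int_O|h_j||\nabla D_j|\le C\mu(\overline O)^{1/2}.
\]
Shrinking $O$ gives $|\gamma|(S)\le C\mu(S)^{1/2}$. Hence $\gamma=c\,\mu$ for some $c\in L^1(\mu;\R^3)$ that vanishes off $\Sigma$.

The measure $(|\nabla U|^2+|g|)\,dx$ gives no mass to $\Sigma$. By the Besicovitch differentiation theorem and the bound $\mu(B_r(x_0))=O(r)$, for $\mu$-a.e. $x_0\in\Sigma$ we have
\begin{equation}\label{good}
\int_{B_r(x_0)}(|\nabla U|^2+|g|)\,dx+\int_{B_r(x_0)}|c-c(x_0)|\,d\mu=o(r)\qquad\text{as }r\to0 .
\end{equation}
Fix such a point. Along some sequence $r\to0$, the measures $r^{-1}\mu(x_0+r\,\cdot)$ converge to a measure $m$, and
\begin{equation}\label{tangent}
m(B_R)=\theta(x_0)R\quad\text{for all }R>0,\qquad\theta(x_0)\ge\theta_0 .
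\end{equation}
Use $\varphi((x-x_0)/r)$ in \eqref{limU}, where $\varphi\in C_c^\infty(B_R)$ is divergence-free, and divide by $r$. The first term is bounded by
\[
r^{-1/2}\|\nabla U\|_{L^2(B_{Rr}(x_0))}\|\nabla\varphi\|_{L^2}.
\]
So by \eqref{good} the first two terms tend to zero, and we obtain $\int\varphi\cdot c(x_0)\,dm=0$. Taking $\varphi=\nabla\psi\times\xi$, with $\psi\in C_c^\infty(\R^3)$ and $\xi\in\R^3$, we find
\[
\int\nabla\psi\cdot(\xi\times c(x_0))\,dm=0 .
\]

If $c(x_0)\ne0$, then $m$ is invariant under translations along the plane $c(x_0)^\perp$. For large $R$, the ball $B_R$ contains at least $R^2/C$ disjoint unit balls centered on this plane, each of mass $\theta(x_0)$. This contradicts \eqref{tangent}. Hence $c=0$ $\mu$-a.e., and the claim is proved.

\medskip
Thus $(U,D)$ is a weak solution of \eqref{profile}. In $\R^3\setminus\Sigma$ the map $D$ is locally Lipschitz by Lemma \ref{compact}(ii), so $\Delta D$ and $(\nabla D)^Th$ belong to $L^6_\loc$ there. Starting from $U\cdot\nabla U\in L^{3/2}_\loc$, the interior $L^q$ estimates for the Stokes and Laplace equations give $(U,D)\in W^{2,6}_\loc\subset C^{1,1/2}_\loc$ off $\Sigma$. Schauder estimates then give $(U,D)\in C^\infty(\R^3\setminus\Sigma)$. On this set \eqref{force} is valid, so \eqref{EL} holds classically. This proves Theorem \ref{thm1}.\qed

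\begin{remark}\label{rem-top}
Suppose that $D:\R^3\to\N$ is continuous and $D-D_0\in H^1(\R^3)$. Along some $r_i\to\infty$ we have $(D-D_0)(r_i\,\cdot)\to0$ in $H^1(\Sph^2)$, while $D_0(r_i\,\cdot)\to d_0$ uniformly. So $D(r_i\,\cdot)\to d_0$ in $BMO\cap L^1(\Sph^2)$. Homotopy classes are stable under this convergence \cite{BN}, and therefore $d_0|_{\Sph^2}$ is null-homotopic. For $\N=\Sph^2$ and $\deg d_0\ne0$, the solution of Theorem \ref{thm1} is thus singular at every positive time.
\end{remark}

\begin{remark}\label{rem-stress}
Passing to the limit in \eqref{stress} and using $\gamma=0$, we get
\[
\nabla\cdot\big(\nabla D\odot\nabla D-\tfrac12|\nabla D|^2I+\mathcal M\big)=(\nabla D)^Th,
\]
where $\mathcal M$ is a matrix measure with $|\mathcal M|\le C\mu|_\Sigma\le C\HH^1|_\Sigma$. If $\HH^1(\Sigma)=0$, then \eqref{force} holds in distributions on all of $\R^3$. For general data we leave open whether $\nabla\cdot\mathcal M=0$.
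\end{remark}

\section{Smoothness of self-similar profiles}

In this section we prove Theorem \ref{thm2}, keeping the notation of Section \ref{sec4}. The blow-up argument follows the scheme of Lin \cite{Lin99} and Lin and Wang \cite{LW99}.

\begin{lemma}\label{bubble}
If $\Sigma\neq\emptyset$, then there is a nonconstant smooth harmonic map from $\Sph^2$ to $\N$. If all $D_j$ take values in $\{y_L\ge0\}$, then so does this map.
\end{lemma}

\begin{proof}
Every sequence below has the form $D_{j_i}(x_i+\lambda_ix)$, with $x_i$ bounded and $\lambda_i\to0$. By scaling and Lemma \ref{mono}, such a sequence is admissible, its right sides $h$ tend to zero in $L^2_\loc$, and
\begin{equation}\label{growth}
\limsup_i\int_{B_R}e\le CR\qquad\text{for all }R>0 .
\end{equation}
For a term $v$ of such a sequence, we write $e(v)$ for its energy density and $\mathcal F(v)$ for the potential part of $e(v)$, both with the rescaled parameter. The condition $y_L\ge0$ passes to all limits.

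\smallskip\noindent\emph{Step 1.}
Fix $x_0\in\Sigma$ and a tangent measure $m$ as in \eqref{tangent}. A diagonal argument gives rescalings $v_i$ centered at $x_0$, with parameters tending to zero, such that $e(v_i)\,dx\rightharpoonup m$. Since $R^{-1}m(B_R)$ is constant, integrating \eqref{poho} shows that
\begin{equation}\label{radial}
x\cdot\nabla v_i\to0\ \text{ in }L^2_\loc(\R^3\setminus\{0\}),\qquad\mathcal F(v_i)\to0\ \text{ in }L^1_\loc(\R^3).
\end{equation}
By Lemma \ref{compact}(iii), the weak limit $v$ is a $0$-homogeneous weakly harmonic map. Its restriction to $\Sph^2$ is a weakly harmonic $H^1$ map, hence smooth by H\'elein's theorem \cite{H}. If $v$ is nonconstant, we are done.

Otherwise, Lemma \ref{compact}(iii) shows that $m$ is carried by its concentration set. By \eqref{tangent}, that set contains a point $y\ne0$. Let $\theta_1\ge\theta_0$ be the density of $m$ at $y$. We choose coordinates $x=(x',x_3)$ in which $y$ lies on the $x_3$-axis.

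\smallskip\noindent\emph{Step 2.}
Put $\tilde v_i(x)=v_i(y+s_ix)$. After passing to a subsequence, we can let $s_i\to0$ so slowly that the parameters still tend to zero, $e(\tilde v_i)\,dx\rightharpoonup\tilde m$ with $\tilde m(B_R)=\theta_1R$ for all $R$, and
\[
s_i^{-1}\int_{B_{|y|/2}(y)}\big(|x\cdot\nabla v_i|^2+\mathcal F(v_i)\big)\to0 .
\]
The last property comes from \eqref{radial}. Since $y\cdot\nabla v_i=x\cdot\nabla v_i-(x-y)\cdot\nabla v_i$, it follows with \eqref{growth} that
\begin{equation}\label{flat}
|\partial_3\tilde v_i|^2+\mathcal F(\tilde v_i)\to0\quad\text{in }L^1_\loc(\R^3).
\end{equation}
The third component of \eqref{stress} now gives $\partial_3\tilde m=0$. Thus $\tilde m=\nu\otimes dx_3$ for a measure $\nu$ on $\R^2$, and
\[
\theta_1=2\int\big(1-|x'|^2/R^2\big)_+^{1/2}\,d\nu(x')\qquad\text{for all }R>0.
\]
Letting $R\to0$ and $R\to\infty$, we find $\nu=\frac12\theta_1\delta_0$. So the concentration set of $\tilde v_i$ is the $x_3$-axis.

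\smallskip\noindent\emph{Step 3.}
By \eqref{flat} and the weak $L^1$ maximal inequality in $x_3$, there are $z_i\in(-1,1)$ such that
\begin{equation}\label{maximal}
\sup_{0<s<1}\frac1s\int_{\{|x'|<2,\ |x_3-z_i|<s\}}\big(|\partial_3\tilde v_i|^2+\mathcal F(\tilde v_i)\big)\to0 .
\end{equation}
The function
\[
q_i(s)=\max_{|x'|\le1}\frac1s\int_{B_s(x',z_i)}e(\tilde v_i)
\]
is continuous and tends to zero as $s\to0$. For fixed $s$ we have $\liminf_iq_i(s)\ge\theta_1\ge\theta_0$. Hence there are $t_i\to0$ with $q_i(t_i)=\theta_0/2$. Let the maximum be attained at $x_i'$. Then $x_i'\to0$, because $e(\tilde v_i)$ is locally bounded off the axis.

Set $w_i(x)=\tilde v_i((x_i',z_i)+t_ix)$. By \eqref{maximal}, the sequence $w_i$ also satisfies \eqref{flat}, so its limit measure is invariant in $x_3$. By the choice of $t_i$, this measure gives mass at most $\theta_0/2$ to each unit ball centered on $\{x_3=0\}$, and hence to every unit ball. By \eqref{mumono} with $\Lambda=0$, its concentration set is empty.

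Lemma \ref{compact}(ii) gives $w_i\to w$ in $H^1_\loc$, where $w=w(x')$ is bounded and $\int_{B_1}|\nabla w|^2=\theta_0$. By \eqref{growth}, $w$ has finite energy on $\R^2$.

Suppose that the parameters of $w_i$ had a positive lower bound along a subsequence. Then \eqref{F} would give $|f|^2\le C\mathcal F(w_i)\to0$ in $L^1_\loc$. So $w$ would be a bounded harmonic function, hence constant, which is false. Therefore the parameters tend to zero, and $w:\R^2\to\N$ is weakly harmonic by Lemma \ref{compact}(iii). It is smooth by \cite{H}. Having finite energy, it extends to a smooth nonconstant harmonic map on $\Sph^2$ by the removable singularity theorem of Sacks and Uhlenbeck \cite{SU}.
\end{proof}

Case (b) of Theorem \ref{thm2} follows at once from Lemma \ref{bubble}. In case (a), we use the approximate solutions of Lemma \ref{exist} with nonnegative last component. If $\Sigma\ne\emptyset$, there is a nonconstant harmonic map $w:\Sph^2\to\Sph^{L-1}$ with $w_L\ge0$. Then $-\Delta w_L=|\nabla w|^2w_L\ge0$ on $\Sph^2$, so $w_L$ is constant. Since $w$ is nonconstant, $w_L=0$. If $L\le3$, then $w$ maps into a circle or a pair of points and must be constant, a contradiction.

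It remains to treat case (a) for $L\ge4$, where the equator carries harmonic spheres. Here we make the last component strictly positive by perturbing the construction. Choose $\chi$ concave and constant for $s\ge4a^2$, with $a<1/3$, as we may. On $\{|y|\le1\}$ we have $\nabla F(y)=-\beta(y)y$ with $\beta\ge0$ smooth. For $|y|>1$ the vector $\nabla F(y)$ is a nonnegative multiple of $y$, so the maximum principle gives $|D|\le1$ for all solutions of \eqref{app}.

Let $T_j$ be conformal diffeomorphisms of $\Sph^{L-1}$ that converge smoothly to the identity and map the closed hemisphere into the open one. In the $j$-th approximate problem we replace $D_*$ by $T_j\circ D_*$. The corresponding fields are
\[
X_j=dT_j(D_*)X,\qquad E_j=dT_j(D_*)E-\sum_i\nabla^2T_j(D_*)(\partial_iD_*,\partial_iD_*),
\]
where $T_j$ is extended smoothly to a neighborhood of the sphere, with $T_j\to\mathrm{id}$ there. Start from Lemma \ref{back} with $\delta/2$ in place of $\delta$. Then for large $j$ its properties (i)--(iii) hold with uniform bounds, as does $|E_j|\le C|x|^{-2}$ in $B_{3\rho}$. Hence \eqref{main} holds with $K$ independent of $j$. Since $T_j\circ D_*\to D_*$ in $H^1_\loc$ and $|\nabla(T_j\circ D_*)|\le2|\nabla D_*|$, Section \ref{sec4} applies to this sequence.

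Write $\omega_j=(D_j)_L\ge0$ and $\beta_j=\ve_j^{-2}\beta(D_j)\ge0$. Then $-\Delta\omega_j+b_j\cdot\nabla\omega_j=\beta_j\omega_j$. The boundary values of $\omega_j$ are positive, so $\omega_j>0$ by the maximum principle. Testing with $\zeta^2/\omega_j$, where $\zeta\in C_c^\infty$, and completing the square gives
\[
\int\beta_j\zeta^2\le\int\big|\nabla\zeta-\tfrac12b_j\zeta\big|^2 .
\]
Testing $\Delta D_j+\beta_jD_j=h_j$ with $\zeta^2D_j$, we get
\[
\int|\nabla D_j|^2\zeta^2\le\int\beta_j\zeta^2+\int|h_j|\zeta^2+2\int|\zeta||\nabla\zeta||\nabla D_j| .
\]
So for $\zeta$ supported in a fixed ball $B$, the Sobolev inequality yields $\int|\nabla D_j|^2\zeta^2\le C_B\int|\nabla\zeta|^2$, with $C_B$ independent of $j$.

This inequality is scale invariant, so it holds for all the rescaled sequences in the proof of Lemma \ref{bubble}. It is incompatible with Step 2 there, where $\frac12|\nabla\tilde v_i|^2dx$ converges to a nonzero measure on a line, because a segment has zero $2$-capacity. Hence, if $\Sigma\neq\emptyset$, the tangent map $v$ of Step 1 is nonconstant.

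To exclude this, note that the drifts of $v_i$ tend to zero in $L^6_\loc$, that their right sides $h$ tend to zero in $L^2_\loc$, and that $|v_i|^2\to1$ in $L^1_\loc$. For the rescaled coefficients $\beta_i$ we have
\[
|\nabla v_i|^2=\beta_i|v_i|^2+\tfrac12\Delta|v_i|^2-\langle h_i,v_i\rangle .
\]
The bound on $\int\beta_i\zeta^2$ therefore gives $\int|\nabla v|^2\zeta^2\le\int|\nabla\zeta|^2$ for all $\zeta\in C_c^\infty(\R^3)$. Taking radial $\zeta$, and using that the sharp constant in Hardy's inequality on $\R^3$ is $\frac14$, we obtain $\int_{\Sph^2}|\nabla v|^2\le\pi$.

On the other hand, a nonconstant harmonic map $v:\Sph^2\to\Sph^{L-1}$ is a branched minimal immersion \cite{SU}. Its induced Gauss curvature is at most $1$, so its area is at least $4\pi$ by the Gauss-Bonnet formula. Thus $\int_{\Sph^2}|\nabla v|^2\ge8\pi$, a contradiction. Hence $\Sigma=\emptyset$, and Theorem \ref{thm2} is proved.\qed

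\end{document}
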